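\documentclass[12pt]{amsart}
\usepackage{enumerate, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{conv}[equation]{Convention}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title[Approximation on affine cubic surfaces]{Approximation by integral points on affine cubic surfaces}
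\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a nonsingular ternary cubic form with algebraic coefficients, for instance a sum of three cubes, and let $c\ne0$ be algebraic. We prove that, over a suitable ring of $S$-integers, the solutions of $F=c$ are dense in the set of $v$-adic integral solutions for all primes $v$ outside an explicit set of density zero. We also construct affine cubic surfaces, with any prescribed elliptic curve at infinity, whose $S$-integral points surject onto the points modulo every prime outside $S$.
\end{abstract}

\subjclass[2020]{Primary 11D25, 14G12; \ Secondary 11G35, 14J26}
\keywords{integral point, cubic surface, strong approximation, sum of three cubes}
\maketitle

\section{Introduction}\label{sec-intro}

Let $Y\subset\PP^3$ be a smooth cubic surface over $\overline\Q$ and let $D$ be a smooth plane section of $Y$. By an \emph{affine cubic surface} we always mean a complement $X=Y\setminus D$ of this kind. The basic example is
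\[
X=\{F=c\}\subset\A^3,
\]
where $F$ is a nonsingular ternary cubic form and $c\neq 0$. We call such a surface \emph{cyclic}.

Mahler \cite{Mah} and Lehmer \cite{Leh} found polynomial solutions of $x^3+y^3+z^3=1$, and Lehmer's infinite family makes the integral solutions Zariski dense. On any affine cubic surface the $S$-integral points become Zariski dense once the number field and the finite set of primes $S$ are large enough \cite{Beu,HT}. Coccia \cite{Coc1,Coc2} showed that they even form a non-thin set.

It is a finer problem to decide which local points are approximated by integral ones. For sums of three integer cubes, strong approximation in its full form is obstructed by cubic reciprocity \cite{Cas,HB,CTW}; see also \cite{GS,BW}. One can still ask whether all solutions modulo a large prime lift. For the Markoff surface, whose curve at infinity is a triangle, Bourgain, Gamburd and Sarnak \cite{BGS} proved this outside a sparse set of primes, and Chen \cite{Chen} reduced that set to a finite one. Both proofs use the infinite automorphism group of the surface. There is no such group when $D$ is smooth. As far as we know, the question has been open for the equations $F=c$ even if one may enlarge the ring.

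We answer it over a larger ring, for almost all primes. For a prime $v$ of a number field $K$ we write $\cO_v$ for the ring of integers of $K_v$ and $\F_v$ for the residue field.

\begin{thm}\label{mainthm}
Let $X=\{F=c\}$ be a cyclic affine cubic surface. There are a number field $K_0$ and an integer $N\ge1$ such that $F$ and $c$ are defined over $\cO_{K_0}[1/N]$ and the following holds. Let $0<\eps<1/2$, let $K$ be a finite extension of $K_0$, and let $v\nmid N$ be a prime of $K$ whose norm $q$ is sufficiently large in terms of $\eps$.
\begin{enumerate}[{\rm(i)}]
\item Suppose that the largest power of $3$ dividing $q-1$ is at most $q^{1/2-\eps}$. Then the reduction map
\[
X(\cO_K[1/N])\longrightarrow X(\F_v)
\]
is surjective. If moreover $K_v=\Q_p$, then $X(\cO_K[1/N])$ is dense in $X(\cO_v)$.
\item With no assumption on $q-1$, the reduction map misses only $O(q^{3/2+\eps})$ of the $q^2+O(q)$ points of $X(\F_v)$.
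\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
For $K$ and $\eps$ as above, $X(\cO_K[1/N])$ is dense in $X(\cO_v)$ for all but $O_{K,N,\eps}(x^{1/2+\eps})$ of the primes $v\nmid N$ of norm at most $x$.
\end{cor}

\begin{proof}
There are $O_K(x^{1/2})$ primes of norm at most $x$ which are ramified or of degree greater than one. An integer $q\in(y,2y]$ violating the hypothesis of (i) is congruent to $1$ modulo the least power of $3$ exceeding $y^{1/2-\eps}$. There are at most $y^{1/2+\eps}+1$ such integers, and each is the norm of at most $[K:\Q]$ primes. It remains to sum over dyadic intervals.
\end{proof}

For some other cubic surfaces the method leaves no exceptional primes.

\begin{thm}\label{secondthm}
Let $E$ be an elliptic curve over $\overline\Q$. There is an affine cubic surface $X=Y\setminus D$ with $D\cong E$, defined over a ring $\cO_{K_0}[1/N]$, such that $X(\cO_K[1/N])\to X(\F_v)$ is surjective for every finite extension $K$ of $K_0$ and every prime $v\nmid N$ of $K$.
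\end{thm}

These results have three limitations. They do not settle the question over $\Z$. They treat one prime at a time. Finally, we are unable to remove the condition on $q-1$ from Theorem \ref{mainthm}(i), although we expect it to be unnecessary.

\begin{conj}
For suitable $K_0$ and $N$, the conclusion of Theorem \ref{mainthm}(i) holds for every $v\nmid N$.
\end{conj}

Section \ref{sec-criterion} gives a criterion for a curve over a finite field to carry a point at which two functions take values of large multiplicative order. Sections \ref{sec-prelim} and \ref{sec-power} supply the geometry, and the theorems are proved in Section \ref{sec-proof}.

Here is the plan. All our integral points lie on polynomial curves $\A^1\to X$ defined over one fixed ring. We choose a conic bundle on $X$. Its general fibers are one-dimensional tori, and raising to a power in these tori defines morphisms $\varphi_k\colon V\to X$ on a Zariski open set $V\subset X$. The set $V$ contains the complement of a plane cubic, and the triple cover $\rho\colon X_1\to V$ of this complement is a cyclic cubic surface. So $X_1$ has power maps $\varphi_{1,j}$ of its own, and we can form the curves
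\[
\A^1\longrightarrow V_1\xrightarrow{\ \varphi_{1,j}\ }X_1\xrightarrow{\ \rho\ }V\xrightarrow{\ \varphi_k\ }X ,
\]
where the first arrow parametrizes a line. To make one of them pass through a given local point we need a suitable point on an auxiliary curve of genus at most $5$. The criterion provides it.

\section{Criterion}\label{sec-criterion}

Let $T$ be a one-dimensional torus over $\F_q$. The group $T(\F_q)$ is cyclic of order $M=q\pm1$. Let $W$ be a smooth geometrically connected affine curve over $\F_q$, of genus $\gamma$ and with $s$ geometric points at infinity. Consider morphisms $u\colon W\to T$ and $h\colon W\to\G_m$. Over $\overline\F_q$ we identify $T$ with $\G_m$ and view $u$ as a function. We say that $u$ and $h$ are \emph{independent} if, for every prime $\ell\nmid q$, a product $u^ih^j$ is an $\ell$th power in $\overline\F_q(W)$ only when $\ell$ divides both $i$ and $j$. As usual, $\omega(n)$ is the number of prime divisors of $n$.

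The following is the classical sieve for primitive roots, combined with Weil's bound.

\begin{prop}\label{crit}
Suppose that $u$ and $h$ are independent. Let $A$ and $B$ be coprime divisors of $M$, and let $a,b\in T(\F_q)$. If
\[
\sqrt q>(2\gamma+s)\,A\,2^{\omega(B)+\omega(q-1)},
\]
then there is a point $\xi\in W(\F_q)$ such that
\begin{enumerate}[{\rm(i)}]
\item $u(\xi)/a$ is an $A$th power in $T(\F_q)$;
\item $u(\xi)/b$ is not an $\ell$th power in $T(\F_q)$ for any prime $\ell\mid B$;
\item $h(\xi)$ generates $\F_q^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
The Lang isogeny of $T\times\G_m$ is a tame Galois cover with group $T(\F_q)\times\F_q^\times$. Over $\overline\F_q$ its pull-back to $W$ is obtained by adjoining $u^{1/M}$ and $h^{1/(q-1)}$. By independence and Kummer theory this pull-back is connected. Hence each nontrivial character $(\chi,\psi)$ of the group defines a tame, geometrically nontrivial local system of rank one on $W$. Weil's bound (see \cite[Sommes trig., \S\S1,\,3]{Del}) gives
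\[
\Bigl|\sum_{\xi\in W(\F_q)}\chi(u(\xi))\,\psi(h(\xi))\Bigr|\le(2\gamma-2+s)\sqrt q .
\]
We also have $|W(\F_q)|\ge q-(2\gamma+s)\sqrt q$.

Up to a positive factor, the indicator function of conditions (i)--(iii) is
\[
\Bigl(\sum_{\chi^A=1}\chi(u/a)\Bigr)
\prod_{\ell\mid B}\Bigl(1-\sum_{\ord\chi=\ell}\frac{\chi(u/b)}{\ell-1}\Bigr)
\prod_{\ell\mid q-1}\Bigl(1-\sum_{\ord\psi=\ell}\frac{\psi(h)}{\ell-1}\Bigr).
\]
Expand it in characters. Since $\gcd(A,B)=1$, the trivial character has coefficient $1$. The absolute values of all the coefficients add up to $A\,2^{\omega(B)+\omega(q-1)}$. The sum over $W(\F_q)$ is therefore at least
\[
q-(2\gamma+s)\,A\,2^{\omega(B)+\omega(q-1)}\sqrt q>0 .\qedhere
\]
\end{proof}

\section{Preliminaries on cubic surfaces}\label{sec-prelim}

In this section the ground field is algebraically closed, of characteristic different from $2$ and $3$. The standard facts on cubic curves and surfaces which we use can be found in \cite[Chapters 3 and 9]{Dol}.

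The planes through a line on $Y$, called the \emph{axis}, cut out a conic bundle $\pi\colon Y\to\PP^1$ with five singular fibers. Sixteen lines on $Y$ are sections of $\pi$, and each component of a singular fiber meets eight of them. The restriction $\pi|_D$ is a double cover with four branch points. We write $D_t$ for its fiber over $t$.

\begin{defi}\label{def-frame}
A \emph{frame} on $X$ is a triple $(\pi,O,\Sigma)$, where $\pi$ is a conic bundle, $O\in D$ is the node of a singular fiber of $\pi$, and $\Sigma$ is a line which is a section of $\pi$. We require that the point $P=\Sigma\cap D$ have odd finite order $m$ on the elliptic curve $(D,O)$. We call $m$ the \emph{order} of the frame.
\end{defi}

Note that $D_{\pi(O)}=2O$. A section avoids the nodes of fibers, so $P\ne O$ and $m\ge3$.

\begin{nota}\label{not-frame}
Given a frame, let $Y\to Z$ be the contraction of the five components of singular fibers that are disjoint from $\Sigma$. Let $Y\to Z'$ contract the same lines, except that in the fiber through $O$ it contracts the other component. Both $Z$ and $Z'$ are $\PP^1$-bundles over $\PP^1$. Each line on $Y$ meets $D$ transversally at one point. Hence $D$ embeds in $Z$ and in $Z'$, and
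\[
V=Z\setminus D,\qquad V'=Z'\setminus D
\]
are open subsets of $X$. The images of $\Sigma$ in $Z$ and $Z'$ cut out on $D$ the divisors $P$ and $P+O$, respectively.

Contracting $\Sigma$ on $Z$ we get $\PP^2$. The curve $D$ maps isomorphically onto a smooth cubic $E$, and
\[
V\setminus\Sigma\cong\PP^2\setminus E .
\]
The fibers of $Z\to\PP^1$ map isomorphically onto the lines through $P$. So $P+2O$ is a line section of $E$. Since $2P\not\sim2O$,
\begin{equation}\label{notflex}
\text{$P$ is not a flex of $E$.}
\end{equation}

We call $t\in\PP^1$ \emph{regular} if $D_t$ consists of two distinct points, both different from $P$. We call $z\in X$ \emph{regular} if $z\in V$ and $\pi(z)$ is regular.
\end{nota}

\begin{nota}\label{not-cyclic}
Let $X$ be cyclic. Dividing $F$ by $c$, we write
\[
Y=\{w^3=F(x_0,x_1,x_2)\},\qquad D=Y\cap\{w=0\}.
\]
The projection $\rho\colon Y\to\PP^2$ from the point $x_0=x_1=x_2=0$ is a triple cover, totally ramified along $D$ and \'etale on $X$. We identify $D$ with the plane cubic $F=0$. The translations of $D$ by $3$-torsion points extend to a group $\Gamma\cong(\Z/3)^2$ of projective transformations, each of which lifts to $Y$. In Hesse coordinates $\Gamma$ is generated by a cyclic permutation and by $\operatorname{diag}(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity. Thus it has no fixed point in $\PP^2$.

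The preimage of the tangent line at a flex $O$ consists of three lines through $O$. This accounts for all $27$ lines on $Y$. If one of the three is the axis of $\pi$, then the other two form a fiber with node $O$, and $\pi|_D$ is the projection from $O$. Any line $\Sigma$ which is a section of $\pi$ meets $D$ in another flex. Hence $(\pi,O,\Sigma)$ is a frame of order $3$. By frames on a cyclic surface we mean these $27\cdot16$ frames.

The fibers of $\pi$ over the three remaining branch points of $\pi|_D$ will be called the \emph{tangent conics} of $\pi$.
\end{nota}

\begin{lem}\label{lem-conics}
Let $X$ be cyclic.
\begin{enumerate}[{\rm(i)}]
\item The map $\rho$ sends the tangent conics of any conic bundle isomorphically onto three distinct smooth conics in $\PP^2$.
\item Let $\lambda\subset\PP^2$ be a line containing a point of $D$ which is not a flex. Then some conic bundle has a tangent conic $Q$ such that $\lambda$ is not tangent to $\rho(Q)$.
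\end{enumerate}
\end{lem}

\begin{proof}
(i) A tangent conic $Q$ meets $D$ only at a point of order two. Lines meet $D$ at flexes, so $Q$ is smooth. The plane spanned by the axis and the center of $\rho$ cuts out the fiber through $O$. So the plane of $Q$ misses the center, and $\rho$ embeds $Q$. The three images are distinct because $\rho(Q)\cap D=Q\cap D$.

(ii) Suppose that a nontrivial element $\eta\in\Gamma$ preserves $\lambda$, and let $d\in\lambda\cap D$. Then $d+\eta(d)+\eta^2(d)\sim3d$ is a line section, so $d$ is a flex. This contradicts the assumption on $\lambda$. Hence the orbit of $\lambda$ consists of nine lines. The set of all the conics $\rho(Q)$ is $\Gamma$-invariant. If $\lambda$ were tangent to each of them, two distinct smooth conics would have nine common tangents, while they have at most four.
\end{proof}

\begin{lem}\label{lem-regular}
Every point $z$ of a cyclic surface $X$ is regular for some frame.
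\end{lem}

\begin{proof}
Given a flex $O$, choose coordinates in which
\[
F=x_0^3f(x_1/x_0)-x_0x_2^2,\qquad O=(0:0:1),
\]
with $f$ a monic cubic polynomial. The line $x_0=0$ is the tangent at $O$. The line $x_2=0$ is fixed pointwise by the projective involution $\iota_O$ which acts as $-1$ on $(D,O)$.

At most three lines on $Y$ pass through $z$. So $\rho(z)$ lies on the tangent lines of at most three flexes. Further, the products of any four of the nine involutions $\iota_O$, taken in pairs, generate $\Gamma$. So at most three of these involutions fix $\rho(z)$. It follows that for at least three flexes $O$ we have $x_0x_2\ne0$ at $z$.

Take such a flex and normalize $x_0(z)=1$. The three conic bundles with axis through $O$ are given by $(x_1-\zeta w)/x_0$, where $\zeta^3=1$. Their finite branch points are the roots of $f$, and their values at $z$ are finite and distinct. If all three values were branch points, then $f(t)=(t-x_1)^3+w^3$, where $x_1,x_2,w$ are the coordinates of $z$. The equation $w^3=f(x_1)-x_2^2$ would give $x_2=0$, which is false.

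We have found three conic bundles whose axes miss $z$ and for which $t=\pi(z)$ is not a branch point. If $z$ is the node of its fiber, then the axis is the only line in the tangent plane section at $z$ that misses $z$. This happens for at most one of the three bundles, and we choose another. Then $z\in V$ for at least eight choices of $\Sigma$. At most six lines meet $D_t$, so one of these choices has $P\notin D_t$.
\end{proof}

The next lemma produces the surfaces of Theorem \ref{secondthm}.

\begin{lem}\label{lem-example}
Let $E$ be an elliptic curve over $\overline\Q$. There is an affine cubic surface with $D\cong E$ that has four frames $(\pi,O,\Sigma_i)$, with the same $\pi$ and $O$, of pairwise coprime orders.
\end{lem}

\begin{proof}
Let $O$ be the origin of $E$, and let $P_0,\dots,P_4$ be points whose orders are distinct odd primes. Embed $E$ in $\PP^2$ by the divisor $P_0+2O$. In the group law, three points are then collinear if and only if their sum is $P_0$, and six lie on a conic if and only if their sum is $2P_0$. Consider the six distinct points
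\[
P_0,\quad O,\quad P_0-P_1,\ \dots,\ P_0-P_4 .
\]
A sum of three or six of them involves some $P_i$, $i\ge1$, with coefficient $-1$. Since the orders are coprime, the six points are in general position. Their blowup is a smooth cubic surface $Y$, and the proper transform $D$ of $E$ is a plane section.

The lines through $P_0$ define a conic bundle $\pi$. The line joining $P_0$ and $O$ is tangent to $E$ at $O$, so the corresponding fiber has its node at $O\in D$. For $i=1,\dots,4$, the proper transform $\Sigma_i$ of the line joining $O$ and $P_0-P_i$ is a section of $\pi$. It is a line on $Y$, and it meets $D$ at $P_i$.
\end{proof}

\section{Power maps on affine cubic surfaces}\label{sec-power}

\begin{conv}\label{conv-spread}
Let $X$ be an affine cubic surface over $\overline\Q$ with finitely many chosen frames. For each frame choose an equation $G$ of the plane cubic $E$ of Notation \ref{not-frame}. Let $X_1=Y_1\setminus D_1$ be the cyclic surface $G=1$. It comes with an \'etale morphism
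\begin{equation}\label{eq-rho}
\rho\colon X_1\longrightarrow\PP^2\setminus E\subset V .
\end{equation}
For each chosen frame on $X$, and for each frame on each $X_1$, fix a rational function $g$ on the curve at infinity with
\[
\ddiv g=mP-mO .
\]

These are finitely many data, so they spread out over a ring $R=\cO_{K_0}[1/N]$. We take $K_0$ and $N$ so large that the following hold. The ring $R$ contains a primitive cube root of unity, and $6$ and all the orders $m$ are invertible in $R$. The surfaces, their curves at infinity and their $27$ lines are smooth over $R$. The frames, the contractions of Notation \ref{not-frame} and the equalities of divisors above are defined over $R$ and persist in every geometric fiber. For each conic bundle in question, the singular fibers and the four branch points are defined over $R$. Finally, each line, and each smooth fiber over a branch point, becomes isomorphic to $\A^1_R$ when its point at infinity is removed.

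From now on all these objects are taken over $R$.
\end{conv}

\begin{defi}
Let $U$ be an $R$-scheme and $\Lambda$ an $R$-algebra. A point of $U(\Lambda)$ is \emph{accessible} in $U$ if it equals $\alpha(s)$ for some $R$-morphism $\alpha\colon\A^1_R\to U$ and some $s\in\Lambda$.
\end{defi}

Morphisms over $R$ send accessible points to accessible points. If $\Lambda$ is a quotient of $\cO_K[1/N]$, then any accessible point of $X(\Lambda)$ lifts to $X(\cO_K[1/N])$, because $s$ lifts.

\begin{nota}\label{not-torus}
Fix a frame. Let $\Lambda$ be a local $R$-algebra. A $\Lambda$-point of $\PP^1$ or of $X$ is called regular if its reduction is regular. For a regular $t\in\PP^1(\Lambda)$ the scheme $D_t$ is \'etale of degree two over $\Lambda$ and is disjoint from $P$ and $O$. Put
\[
T_t=(\Res_{D_t/\Lambda}\G_m)/\G_m .
\]
This is a one-dimensional torus with $T_t(\Lambda)=\cO(D_t)^\times/\Lambda^\times$. Let $e\in T_t(\Lambda)$ be the class of $g|_{D_t}$, and set
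\[
\theta\colon T_t\to T_t,\qquad\theta(x)=x^me .
\]
\end{nota}

\begin{lem}\label{lem-power}
For a regular $t$, the fiber $V_t$ is naturally identified with $T_t$, and $\Sigma$ meets it in the identity element. For every $k\ge0$ there is an $R$-morphism $\varphi_k\colon V\to X$ over $\PP^1$ which preserves these fibers and acts on them by
\[
\varphi_k(x)=x\,\theta(x)^k .
\]
\end{lem}

\begin{proof}
For a line bundle $L$ on $D$, let $V(L)$ be the Zariski sheaf on $\PP^1_R$-schemes whose sections over a point $t$ are, locally, the generators of $L|_{D_t}$ up to units of the base. Clearly $V(L\otimes\pi^*\cO(1))=V(L)$. Taking the $n$th tensor power of a generator gives a map $V(L)\to V(L^{\otimes n})$.

The bundle $\cO_Z(\Sigma-D)$ has degree $-1$ on the fibers of $Z\to\PP^1$. Hence restriction to $D$ identifies the direct images of $\cO_Z(\Sigma)$ and $\cO_D(P)$ on $\PP^1$, compatibly with base change. A point of $Z$ over $t$ is, locally on the base, the zero locus of a section of $\cO_Z(\Sigma)$ over $t$ that is nonzero on each geometric fiber. This section is unique up to a unit. The point avoids $D$ exactly when the section generates $\cO_D(P)|_{D_t}$. The same applies to $Z'$. Thus
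\[
V=V(\cO_D(P)),\qquad V'=V(\cO_D(P+O)).
\]
These identifications agree away from the fiber over $\pi(O)$, where $Z$ and $Z'$ coincide. For a regular $t$ the constant function $1$ is a generator. It corresponds to the point of $\Sigma$, and this gives $V_t=T_t$.

Put $n=1+mk$. Multiplication by $g^k$ is an isomorphism of $\cO_D(nP)$ onto $\cO_D(P+mkO)$. Since $2O$ is a fiber of $\pi|_D$, the sheaf $V(\cO_D(P+mkO))$ equals $V$ if $mk$ is even and $V'$ if $mk$ is odd. In either case it is an open subscheme of $X$. So $x\mapsto x^ng^k$ defines the required morphism.
\end{proof}

We stress that the ring $R$ does not depend on $k$.

\begin{cor}\label{cor-lehmer}
Let $\Lambda$ be finite and let $t\in\PP^1(\Lambda)$ be regular. If $e$ generates $T_t(\Lambda)$, then every point of $V_t(\Lambda)$ is accessible in $X$.
\end{cor}

\begin{proof}
The point $1\in T_t(\Lambda)$ lies on $\Sigma\cap V\cong\A^1_R$, and $\varphi_k(1)=e^k$.
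\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{secondthm}}\label{sec-proof}

\begin{conv}\label{conv-lambda}
In this section the $R$-algebra $\Lambda$ is either a finite field $\F_q$ or a ring $\Z/p^r$. In the second case we put $q=p$. A bar denotes reduction to $\F_q$. Let $z\in X(\Lambda)$ be regular for a chosen frame of order $m$, and put $t=\pi(z)$. We let $A(z)$ be the largest divisor of the index
\[
[\,T_t(\F_q):\langle\theta(\bar z)\rangle\,]
\]
all of whose prime factors divide $m$.
\end{conv}

Both theorems will be deduced from the next statement.

\begin{prop}\label{mainprop}
For every $0<\eps<1/2$ there is a constant $q_0(\eps)$ such that $z$ is accessible in $X$ whenever $q\ge q_0(\eps)$ and $A(z)\le q^{1/2-\eps}$.
\end{prop}

\begin{nota}\label{not-curve}
Let $\lambda\subset\PP^2_\Lambda$ be the image of the fiber $Z_t$. This line meets $E$ transversally in $P$ and $D_t$, and $\lambda\setminus D_t=T_t$. Hence
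\[
C=\rho^{-1}(\lambda)\subset Y_1
\]
is a smooth plane section of $Y_1$ over $\Lambda$, a curve of genus one.

By \eqref{notflex} and Lemma \ref{lem-conics} we can choose a frame $(\pi_1,O_1,\Sigma_1)$ on $X_1$ so that, over $\overline\F_q$, the line $\bar\lambda$ is not tangent to $\rho(Q)$ for some tangent conic $Q$ of $\pi_1$. Objects attached to this frame carry the index $1$. Let $\iota$ be the involution of the double cover $D_1\to\PP^1$, and put
\[
h=g_1/\iota^*g_1,\qquad\text{so that}\qquad\ddiv h=3P_1-3\iota(P_1).
\]

The map $\pi_1$ also makes $C$ a double cover of $\PP^1$. Let
\[
W\subset C\times_{\PP^1}D_1
\]
be the open subscheme of pairs $(y,d)$ such that
\begin{itemize}
\item the point $\pi_1(y)=\pi_1(d)$ is regular, is not a branch point of $C\to\PP^1$, and has a smooth fiber in $Y_1$;
\item $y\notin D_1$, and $h$ is unramified at $d$.
\end{itemize}
Both projections of $W$ are \'etale. So $W$ is smooth over $\Lambda$, and we have \'etale morphisms
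\[
u\colon W\to T_t,\quad(y,d)\mapsto\rho(y),\qquad\qquad h\colon W\to\G_m,\quad(y,d)\mapsto h(d).
\]
\end{nota}

\begin{lem}\label{lem-access}
Let $\xi\in W(\Lambda)$. If $h(\xi)$ generates $\Lambda^\times$, then $u(\xi)$ is accessible in $V$.
\end{lem}

\begin{proof}
Write $\xi=(y,d)$. The point $y$ lies in a smooth fiber of $\pi_1$, so $y\in V_1(\Lambda)$. That fiber meets $D_1$ in $d$ and $\iota(d)$. The map $f\mapsto f(d)/f(\iota(d))$ identifies its torus with $\G_m$ and sends the class of $g_1$ to $h(d)$. By Corollary \ref{cor-lehmer}, $y$ is accessible in $X_1$. Now apply the morphism \eqref{eq-rho}.
\end{proof}

\begin{lem}[Key Lemma]\label{keylemma}
The reduction $\overline W$ is geometrically connected, and $u$ and $h$ are independent on it. Its genus and its number of points at infinity are bounded by absolute constants.
\end{lem}

\begin{proof}
We work over $\Bbbk=\overline\F_q$ and identify $D_1$ with $E$. Write $D_t=\{P',P''\}$. The cover $C\to\lambda$ is totally ramified over these two points. After ordering them suitably we have
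\[
\ddiv u=3P'-3P''\quad\text{on }C .
\]
Choose a coordinate $\tau$ on the base of $\pi_1$ with $\tau(O_1)=\infty$ and $\tau(P_1)=0$. Then $\Bbbk(D_1)=\Bbbk(\tau,\sqrt\delta)$. Here $\delta$ is a cubic polynomial in $\tau$ with three distinct nonzero roots, which correspond to the tangent conics.

We claim that $u$, $\tau$ and $\delta$ are independent modulo squares in $\Bbbk(C)$. If $\tau$ were a square, then $\Bbbk(C)=\Bbbk(\sqrt\tau)$, whereas $C$ has genus one. If $\delta$ or $\tau\delta$ were a square, then $C\to\PP^1$ would be branched at all three roots of $\delta$. But its fiber over one of them is $Q\cap C\cong\rho(Q)\cap\lambda$, which consists of two distinct points.

Suppose finally that $uf$ is a square in $\Bbbk(C)$ for some $f\in\Bbbk(\tau)^\times$. Then $f$ has odd order on $C$ exactly at $P'$ and $P''$. The points where $f$ has odd order form a union of unramified fibers of $C\to\PP^1$. So $\pi_1(P')=\pi_1(P'')$. Since $\pi_1|_{D_1}$ is the projection from the flex $O_1$, the third point of $\lambda\cap E$ is $O_1$. That point is $P$, which contradicts \eqref{notflex}. The claim follows.

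In particular $\delta$ is not a square in $\Bbbk(C)$. So $\overline W$ is geometrically connected, with function field
\[
\Bbbk(W)=\Bbbk(C)(\sqrt\delta).
\]
This field is a quadratic extension both of $\Bbbk(C)$ and of $\Bbbk(D_1)$. By the claim, $u$ and $\tau$ remain independent modulo squares in it. Comparing divisors, we see that $h\cdot(\iota^*g_1)^2=g_1\cdot\iota^*g_1$ is a constant multiple of $\tau^3$. This proves independence of $u$ and $h$ for $\ell=2$.

Let $\ell$ be an odd prime, and suppose that $u^ih^j$ is an $\ell$th power in $\Bbbk(W)$. The involution $(y,d)\mapsto(y,\iota(d))$ fixes $u$ and inverts $h$. Hence $u^{2i}$ and $h^{2j}$ are $\ell$th powers in $\Bbbk(W)$. Taking norms, we find that $u^{4i}$ is an $\ell$th power in $\Bbbk(C)$ and $h^{4j}$ is an $\ell$th power in $\Bbbk(D_1)$. Each of $u$ and $h$ is a function of degree $3$ on a curve of genus one. Such a curve has no function of degree one, so neither function is an $\ell$th power there. Therefore $\ell$ divides $i$ and $j$.

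The smooth completion of $\overline W$ is a double cover of $C$ with at most eight branch points, so its genus is at most $5$. The points outside $\overline W$ lie over at most $14$ points of $\PP^1$, or over the three points of $C\cap D_1$, or over the at most six ramification points of $h$ on $D_1$. Their number is thus bounded.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{mainprop}} in the case $\Lambda=\F_q$]
Put $H=T_t(\F_q)$ and $A=A(z)$. Let $B$ be the largest divisor of $|H|$ prime to $m$. Since $m$ is invertible modulo $B$, there is $b\in H$ such that $b^me$ is a $B$th power. We have $2^{\omega(B)+\omega(q-1)}=O_\eps(q^{\eps/2})$. By Lemma \ref{keylemma}, Proposition \ref{crit} applies with $a=z$ once $q\ge q_0(\eps)$. Let $\xi\in W(\F_q)$ be the resulting point, and put $x=u(\xi)$. We claim that
\begin{equation}\label{eq-generates}
\langle\theta(x)\rangle=H^A,
\end{equation}
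where $H^A$ is the subgroup of $A$th powers.

We check this in the Sylow $\ell$-subgroup $H_\ell$ for each prime $\ell$. If $\ell\mid B$, then $\theta(x)=(x/b)^m\cdot b^me$ is not an $\ell$th power. So its $\ell$-component generates $H_\ell=(H^A)_\ell$. If $\ell\mid m$, then the $\ell$-component of $\theta(z)$ generates $(H^A)_\ell$ by the definition of $A(z)$. Since $x/z\in H^A$, the quotient $\theta(x)/\theta(z)=(x/z)^m$ is the $\ell$th power of an element of $H^A$. So the $\ell$-component of $\theta(x)$ also generates the cyclic $\ell$-group $(H^A)_\ell$. This proves \eqref{eq-generates}.

It follows that $z=x\,\theta(x)^k=\varphi_k(x)$ for some $k\ge0$. By Lemma \ref{lem-access} the point $x$ is accessible in $V$. Hence $z$ is accessible in $X$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{mainprop}} in the case $\Lambda=\Z/p^r$, $r\ge2$]
Recall that $p\ge5$. For a one-dimensional torus $T$ over $\Lambda$, the group $T(\Lambda)$ is the product of $T(\F_p)$ and a cyclic group of order $p^{r-1}$. The $p$-component of an element generates the second factor if and only if the image of the element in $T(\Z/p^2)$ has order divisible by $p$. Among the $p$ lifts to $\Z/p^2$ of a given point of $T(\F_p)$, exactly one fails this condition.

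Let $\bar\xi\in W(\F_p)$ be the point found above for $\bar z$. It has $p$ lifts to $W(\Z/p^2)$. The maps $h$ and $\theta\circ u$ are \'etale, because $p\nmid m$. So each of them sends these lifts bijectively onto the lifts of the image of $\bar\xi$. We discard at most two lifts, choose one of the others, and lift it further to $\xi\in W(\Lambda)$.

Then $h(\xi)$ generates $\Lambda^\times$, so $x=u(\xi)$ is accessible in $V$. By \eqref{eq-generates}, the group $\langle\theta(x)\rangle$ is the full preimage of $H^A$ in $T_t(\Lambda)$. It contains $z/x$, and again $z=\varphi_k(x)$ for some $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{mainthm}}]
Apply Convention \ref{conv-spread} to all the frames on the cyclic surface $X$, enlarging $K_0$ and $N$ so that $c\in R^\times$. All these frames have order $3$. Note that $q\equiv1\pmod3$, since $R$ contains a primitive cube root of unity.

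(i) Let $\Lambda=\F_v$, or let $\Lambda=\cO_v/p^r$ if $K_v=\Q_p$. By Lemma \ref{lem-regular} any $z\in X(\Lambda)$ is regular for some frame. The number $A(z)$ is a power of $3$ dividing $q\pm1$, so it divides $q-1$. Hence $A(z)\le q^{1/2-\eps}$. By Proposition \ref{mainprop} the point $z$ is accessible, and so it lifts to $X(\cO_K[1/N])$. This gives surjectivity, and density follows since $r$ is arbitrary.

(ii) Let $A_0$ be the least power of $3$ exceeding $q^{1/2-\eps}$. Suppose that $z\in X(\F_q)$ does not lift, and choose a frame for which it is regular. By Proposition \ref{mainprop}, $A_0$ divides $A(z)$. So $\theta(z)$ lies in the subgroup of index $A_0$ of $T_t(\F_q)$. The map $\theta$ is at most three-to-one. Hence a given frame and a given $t$ account for at most $3(q+1)/A_0$ such points. There are $432$ frames and $q+1$ values of $t$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{secondthm}}]
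Take the surface and the four frames of Lemma \ref{lem-example}, and apply Convention \ref{conv-spread}. Enlarge $N$ so that every prime $v\nmid N$ has norm $q\ge q_0(1/10)$. Let $z\in X(\F_v)$ and $t=\pi(z)$.

If the fiber over $t$ is singular, or $t$ is a branch point of $\pi|_D$, then $z$ lies on one of the curves isomorphic to $\A^1_R$ listed in Convention \ref{conv-spread}. So it is accessible.

Otherwise $z$ belongs to the open set $V$ of each of the four frames. The points $P_1,\dots,P_4$ have distinct orders, also modulo $v$. So they lie in distinct fibers of $\pi$, and $z$ is regular for at least three of the frames. The corresponding numbers $A(z)$ are pairwise coprime. They all divide $|T_t(\F_q)|$, as the torus $T_t$ is the same for the four frames. One of them is therefore at most $(q+1)^{1/3}\le q^{2/5}$. By Proposition \ref{mainprop} the point $z$ is accessible, and hence it lifts.
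\end{proof}

\begin{rem}
The curves in Corollary \ref{cor-lehmer} are a geometric form of Lehmer's solutions \cite{Leh}, which come from a Pell equation. Chebyshev polynomials, the explicit form of such power maps, are used in \cite{DP} to construct \'etale endomorphisms of other affine surfaces. The device of covering the complement of a plane cubic by a cyclic cubic surface, and embedding such a complement in a cubic surface, goes back to Miyanishi's example of a non-finite \'etale endomorphism \cite{Miy}. The passage from one conic fibration to another by Weil's bound and a sieve follows the last step of \cite{BGS}. There the fiberwise maps are automorphisms, and points of small order need separate arguments. Our maps are not invertible, so a point of small order can be reached from a point of large order. The one constraint is that the exponent $1+mk$ is congruent to $1$ modulo $m$. This is the origin of the condition on $q-1$ in Theorem \ref{mainthm}.
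\end{rem}

\begin{thebibliography}{CTW}

\bibitem[Beu]{Beu}
F.~Beukers, \emph{Integral points on cubic surfaces}, in: Number theory (Ottawa, 1996), CRM Proc. Lecture Notes 19, Amer. Math. Soc., 1999, 25--33.

\bibitem[BGS]{BGS}
J.~Bourgain, A.~Gamburd, P.~Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016), 131--135.

\bibitem[BW]{BW}
T.~Browning, F.~Wilsch, \emph{Integral points on cubic surfaces: heuristics and numerics}, arXiv:2407.16315.

\bibitem[Cas]{Cas}
J.~W.~S.~Cassels, \emph{A note on the Diophantine equation $x^3+y^3+z^3=3$}, Math. Comp. 44 (1985), 265--266.

\bibitem[Che]{Chen}
W.~Y.~Chen, \emph{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. 199 (2024), 301--443.

\bibitem[Co1]{Coc1}
S.~Coccia, \emph{The Hilbert Property for integral points of affine smooth cubic surfaces}, arXiv:1807.03349.

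\bibitem[Co2]{Coc2}
S.~Coccia, \emph{An Hilbert Irreducibility Theorem for integral points of del Pezzo surfaces}, arXiv:2303.00099.

\bibitem[CTW]{CTW}
J.-L.~Colliot-Th\'el\`ene, O.~Wittenberg, \emph{Groupe de Brauer et points entiers de deux familles de surfaces cubiques affines}, Amer. J. Math. 134 (2012), 1303--1327.

\bibitem[Del]{Del}
P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Dol]{Dol}
I.~Dolgachev, \emph{Classical algebraic geometry. A modern view}, Cambridge Univ. Press, 2012.

\bibitem[DP]{DP}
A.~Dubouloz, K.~Palka, \emph{The Jacobian Conjecture fails for pseudo-planes}, arXiv:1701.01425.

\bibitem[GS]{GS}
A.~Ghosh, P.~Sarnak, \emph{Integral points on Markoff type cubic surfaces}, arXiv:1706.06712.

\bibitem[HT]{HT}
B.~Hassett, Yu.~Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Birkh\"auser, 2001; arXiv:math/0003062.

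\bibitem[HB]{HB}
D.~R.~Heath-Brown, \emph{The density of zeros of forms for which weak approximation fails}, Math. Comp. 59 (1992), 613--623.

\bibitem[Leh]{Leh}
D.~H.~Lehmer, \emph{On the Diophantine equation $x^3+y^3+z^3=1$}, J. London Math. Soc. 31 (1956), 275--280.

\bibitem[Mah]{Mah}
K.~Mahler, \emph{Note on Hypothesis K of Hardy and Littlewood}, J. London Math. Soc. 11 (1936), 136--138.

\bibitem[Miy]{Miy}
M.~Miyanishi, \emph{\'Etale endomorphisms of algebraic varieties}, Osaka J. Math. 22 (1985), 345--364.

\end{thebibliography}

\end{document}
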